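# Local self-normalized concentration and the optimality of GP-UCB for Matérn kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unmodified GP-UCB algorithm, with an exploration coefficient of order $\sqrt{\log t}$, has regret $O(T^{(\nu+d)/(2\nu+d)}\sqrt{\log T})$ on the Matérn-$\nu$ reproducing kernel Hilbert space. This holds for $0<\nu\le 2$, in every dimension $d$, whenever the objective has an interior maximizer. The exponent is minimax optimal. For $\nu<2$, a horizon-dependent tuning matches the high-probability lower bound up to a constant. For every $\nu$ and every action set, we obtain the optimal exponent with a location-dependent exploration coefficient, using a new multiscale self-normalized inequality. Finally, for $d\ge4$ we show that polylogarithmic multiples of the posterior standard deviation are not valid confidence widths under general adaptive sampling.

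## 1. Introduction

### 1.1 Setting

Fix $d\ge1$ and $\nu,\kappa>0$, and put
$$s=\nu+\frac d2,\qquad \rho=\frac d{2\nu+d}.$$
Let $k$ be the Matérn kernel on $\mathbb R^d$, with spectral density proportional to $(\kappa^2+|\xi|^2)^{-s}$ and $k(x,x)=1$. Its reproducing kernel Hilbert space (RKHS) $H$ is the Sobolev space $H^s(\mathbb R^d)$, with
$$\|g\|_k^2=c\int(\kappa^2+|\xi|^2)^s|\hat g(\xi)|^2\,d\xi .$$

An unknown $f$ satisfies $\|f\|_k\le B$. (An element of the RKHS on a subdomain extends to $\mathbb R^d$ with the same norm.) In round $t$ we choose an $\mathcal F_{t-1}$-measurable point $x_t\in[0,1]^d$ and observe $y_t=f(x_t)+\varepsilon_t$. The noise is adapted and satisfies $\mathbb E[e^{a\varepsilon_t}\mid\mathcal F_{t-1}]\le e^{a^2/2}$ for all real $a$.

For a regularizer $\lambda\ge1$, the posterior mean and the posterior variance (in units of $\lambda$) are
$$\mu_t(x)=\mathbf k(x)^\top(K_t+\lambda I)^{-1}\mathbf y,\qquad \sigma_t(x)^2=\lambda^{-1}\big(1-\mathbf k(x)^\top(K_t+\lambda I)^{-1}\mathbf k(x)\big),$$
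where $K_t=(k(x_i,x_j))_{i,j\le t}$, $\mathbf k(x)=(k(x,x_i))_{i\le t}$ and $\mathbf y=(y_i)_{i\le t}$. On a compact action set $D\subset[0,1]^d$, **GP-UCB** [1] plays
$$x_t\in\operatorname*{argmax}_{x\in D}\ \mu_{t-1}(x)+\beta_t\sigma_{t-1}(x).$$
Its regret is $R_T=\sum_{t\le T}(\max_Df-f(x_t))$.

Fix $\delta\in(0,1)$ and write $L_t=\log(e(1+t)/\delta)$. Closed balls are denoted $\mathbb B(z,r)$. The *local log-determinant* of a set $A$ is
$$\Gamma_t(A)=\log\det\big(I+\lambda^{-1}(k(x_i,x_j))_{i,j\le t:\ x_i,x_j\in A}\big),\qquad \Gamma_t=\Gamma_t(\mathbb R^d).$$

### 1.2 Previous results

The self-normalized inequality of de la Peña, Klass and Lai [2] and Abbasi-Yadkori, Pál and Szepesvári [3, 4] gives
$$|\mu_t-f|\le\big(\sqrt\lambda B+\sqrt{\Gamma_t+2\log(1/\delta)}\big)\sigma_t .$$
Whitehouse, Wu and Ramdas [5], motivated by online regression and bandits, found an alternative to the log-determinant in finite dimension, valid for general tails. Determinant bounds beyond sub-Gaussian tails followed [6, 7]. All these results control an entire confidence ellipsoid. For Matérn kernels $\Gamma_t$ can grow like $t^\rho$, so this approach costs a polynomial factor in regret.

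*Regret.* The minimax regret is $T^{(\nu+d)/(2\nu+d)}$ up to logarithms [8, 9]. It is attained by algorithms that use data splitting or elimination, such as [10, 11]. For GP-UCB the standard analysis [1, 12] gives $\tilde O(T^{1/2+\rho})$. The best known bound is
$$\tilde O\big(T^{(\nu+2d)/(2\nu+2d)}\big),$$
due to Whitehouse, Wu and Ramdas [13]. Wang and Zhang [14] show, under a uniform confidence assumption, that polynomially growing exploration is suboptimal, and state that the optimality of GP-UCB is open. Xu [15] asks whether polylogarithmic exploration, or a localized tuning, can attain the minimax rate.

*Confidence widths.* Vakili, Scarlett and Javidi [16] asked whether $\sqrt{\Gamma_t}$ can be replaced by a polylogarithm. Lattimore [17], in continuous time, and Hu and Simchi-Levi [18], in discrete time, gave counterexamples for specially constructed kernels. The Matérn case is left open in [18].

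### 1.3 New results

**Theorem 1 (optimality of GP-UCB).** *Let $0<\nu\le2$, and suppose $\mathbb B(x^*,r_0)\subset D$ for some $r_0>0$ and some maximizer $x^*$ of $f$ on $D$. Put $B_t=B$ if $\nu<2$, and $B_t=B\sqrt{L_t}$ if $\nu=2$. There is a constant $C_0=C_0(\nu,d,\kappa,r_0)$ with the following property. If*
$$\beta_t\ge C_0\big(\sqrt\lambda B_t+\sqrt{L_t}\big)\quad\text{for all }t,$$
*then with probability at least $1-\delta$, simultaneously for all $T\ge\lambda$, GP-UCB satisfies*
$$R_T\le C_0\Big(\max_{t\le T}\beta_t\Big)\sqrt T\,(T/\lambda)^{\rho/2}.$$

With $\lambda=1$ and the smallest permitted $\beta_t$, this is the anytime bound
$$R_T\le C(B_T+\sqrt{L_T})\,T^{\frac{\nu+d}{2\nu+d}}.$$
For example, when $\nu=3/2$ and $d=2$, the exponent drops from $11/14$ to the optimal $7/10$.

If $\nu<2$ and $B^2\le L_T\le B^2T$, then $\lambda=L_T/B^2$ and $\beta_t=2C_0\sqrt{L_T}$ for $t\le T$ give
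$$R_T\le C\,B^{\frac d{2\nu+d}}\,T^{\frac{\nu+d}{2\nu+d}}\,L_T^{\frac\nu{2\nu+d}}.\tag{1}$$
For $\delta\le1/T$ this matches the lower bound of Cai and Scarlett [9] **up to a constant factor**. That lower bound also holds for interior maximizers (Section 5.5).

The second theorem needs no assumption on $\nu$ or on the maximizer. Let $h_j=2^{-j}\sqrt d$, and let $J_t$ be the least $j\ge0$ with $th_j^{2\nu}\le1$. For $j\le J_t$, let $\sigma_{t,j}(x)$ be the value $\sigma_t(x)$ would take if the observations farther than $h_j$ from $x$ were noiseless. Set $\sigma_{t,J_t+1}=0$, and define
$$W_t(x)=\sum_{j=0}^{J_t}\sqrt{\sigma_{t,j}(x)^2-\sigma_{t,j+1}(x)^2}\ \sqrt{\Gamma_t(\mathbb B(x,2h_j))+2\log\frac{2^{j(d+1)+1}}\delta}.$$
This width is computable from kernel matrices. It charges each part of the posterior variance only the log-determinant at its own scale.

**Theorem 2 (multiscale self-normalized inequality).** *Let $\nu>0$ and let the adaptive design be arbitrary.*

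*(a) With probability at least $1-\delta$, for all $t\ge0$ and $x\in[0,1]^d$,*
$$|\mu_t(x)-f(x)|\le\sqrt\lambda B\,\sigma_t(x)+W_t(x).$$

*(b) Deterministically, $\sum_{t\le T}W_{t-1}(x_t)^2\le CL_T^3(T/\lambda)^\rho$.*

*(c) Let $\lambda=1$, and let $x_t$ maximize $\mu_{t-1}+B\sigma_{t-1}+W_{t-1}$ over the action set, to within $1/t$. On the event in (a), for all $T$,*
$$R_T\le C(B+L_T^{3/2})\,T^{\frac{\nu+d}{2\nu+d}}.$$
*The action set may be any subset of $[0,1]^d$. It may also change predictably with $t$, with regret measured against the best available action.*

The usual width gives order $T^{2\rho}$ in (b). The last theorem shows that $W_t$ cannot be replaced by a polylogarithmic multiple of $\sigma_t$.

**Theorem 3 (polylogarithmic widths fail).** *Let $\nu>0$, $d\ge4$, $M=\lfloor d/2\rfloor$, $\lambda=1$ and $f=0$, and let the noise be i.i.d. standard Gaussian. Let $x_\circ$ be the centre of the cube. For every large $T$ there is an adaptive design such that, with probability at least $1/40$,*
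$$|\mu_t(x_\circ)|\ge c\,T^{\frac{M-1}{4\nu+2M+2}}\quad\text{for some }t\le T.$$

Since $\sigma_t\le1$, a union bound over $t$ shows that the question of [16] has a negative answer for Matérn kernels when $d\ge4$. Thus Theorem 1 has to use properties of the design that GP-UCB generates.

**What remains open.** Theorem 1 does not cover $\nu>2$ or maximizers on the boundary. In those cases we prove the optimal exponent only for the rule in Theorem 2(c). Theorem 3 does not cover $d\le3$.

### 1.4 Method

The main tool is Lemma 7. Along any design, the region outside a ball has only logarithmic total influence on the predictions made near its centre. Theorem 1 combines this with a bootstrap:

1. Optimism near $x^*$ prevents GP-UCB from oversampling any ball around $x^*$.
2. The local log-determinants therefore stay small.
3. The samples surrounding $x^*$ screen it from distant noise, so optimism persists.

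We borrow several ideas. Lemma 6 uses the absorption argument of Giaquinta and Giusti [19] and a nonlocal tail as in [20]. Caccioppoli inequalities were used for far-field compression in [21]. Screening for regular designs is studied in [22, 23]. Log-determinants of small cubes appear in [24], where the algorithm fits a separate model on each cube.

## 2. Preliminaries

Constants $C,c>0$ depend only on $\nu,d,\kappa$, and in Section 5 also on $r_0$. Put $b=\sqrt\lambda B$ and $\vartheta(r)=r^\nu/\sqrt\lambda$. On $H$ define
$$\langle g,g'\rangle_t=\lambda\langle g,g'\rangle_k+\sum_{i\le t}g(x_i)g'(x_i),\qquad S_t(g)=\sum_{i\le t}\varepsilon_ig(x_i).$$

Let $k_t$ be the reproducing kernel of $(H,\langle\cdot,\cdot\rangle_t)$. Then $k_t(x,x)=\sigma_t(x)^2$, so $\sigma_t(x)=\sup\{g(x):\|g\|_t\le1\}$. Testing with $g=k(x,\cdot)$ gives the lower bound in
$$(\lambda+t)^{-1}\le\sigma_t(x)^2\le\lambda^{-1}\le1.\tag{2}$$

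For a closed subspace $E\subset H$, let $k^E_t$ be the reproducing kernel of $(E,\langle\cdot,\cdot\rangle_t)$. The function $k_t^E(x,\cdot)$ is the orthogonal projection of $k_t(x,\cdot)$ onto $E$. The standard rank-one update formulas are
$$k^E_t(x,y)=k^E_{t-1}(x,y)-\frac{k^E_{t-1}(x,x_t)\,k^E_{t-1}(x_t,y)}{1+k^E_{t-1}(x_t,x_t)},\tag{3}$$
$$\det\big(I+(k_0^E(x_i,x_j))_{i,j\le T}\big)=\prod_{t\le T}\big(1+k^E_{t-1}(x_t,x_t)\big).\tag{4}$$
For a finite set $Z$, we write $k_t^Z$ when $E=\{g:g|_Z=0\}$. This is the posterior covariance after additional noiseless observations on $Z$.

Deleting observations increases the variance, and $a\le2\log(1+a)$ on $[0,1]$. So (4) gives
$$\sum_{i\le t:\ x_i\in A}\sigma_{i-1}(x_i)^2\le2\Gamma_t(A).\tag{5}$$

Define the *noise part* $u_t\in H$ by $\langle u_t,g\rangle_t=S_t(g)$ for all $g$. Thus $u_t(x)=S_t(k_t(x,\cdot))$. The normal equations give $\langle\mu_t-f-u_t,g\rangle_t=-\langle f,g\rangle_0$, so
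$$|\mu_t-f-u_t|\le b\,\sigma_t.\tag{6}$$

We use the Hilbert-space self-normalized inequality [4, Corollary 3.5], applied to the predictable features $1_A(x_i)k(x_i,\cdot)$. For a fixed Borel set $A$, it implies that with probability at least $1-\delta'$,
$$\Big|\sum_{i\le t:\ x_i\in A}\varepsilon_ig(x_i)\Big|\le\|g\|_t\sqrt{\Gamma_t(A)+2\log(1/\delta')}\quad\text{for all }t\text{ and all }g\in H.\tag{7}$$

Let $N=\lfloor\nu\rfloor+1$, so that $\nu<N<2s$.

**Lemma 4.** *For every $z$ and $r>0$ there is a set $Z$ of at most $C$ points such that*
$$k_0^Z(x,x)^{1/2}\le C\vartheta(r)\,(1+|x-z|/r)^N\quad\text{for all }x\in\mathbb R^d.$$

*Proof.* Fix a finite set $Z_0$ on which no nonzero polynomial of degree less than $N$ vanishes, and let $Z=z+rZ_0$. Let $\|g\|_0\le1$ and $g|_Z=0$. Split $g=g_{\rm lo}+g_{\rm hi}$ at frequency $|\xi|=1/r$. Cauchy–Schwarz in the Fourier inversion formula, together with $N>\nu$, gives
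$$\|g_{\rm hi}\|_\infty\le C\vartheta(r),\qquad\|\nabla^Ng_{\rm lo}\|_\infty\le C\vartheta(r)r^{-N}.$$
Let $P$ be the Taylor polynomial of $g_{\rm lo}$ at $z$ of degree $N-1$. Then $|(g-P)(z+ry)|\le C\vartheta(r)(1+|y|)^N$. In particular $|P|\le C\vartheta(r)$ on $Z$. Hence all coefficients of $y\mapsto P(z+ry)$ are $O(\vartheta(r))$, which gives the claimed bound on $|g(x)|$. ∎

**Lemma 5.** *If $A$ lies in a ball of radius $r$ and contains $x_i$ for $n$ indices $i\le t$, then*
$$\Gamma_t(A)\le C\log(1+n/\lambda)+C\big(n\vartheta(r)^2\big)^\rho.$$
*In particular, $\Gamma_T\le C(T/\lambda)^\rho$.*

(The sharp order of the global log-determinant is known; see the discussion in [18].)

*Proof.* For an integer $q\ge1$, cover the ball by $Cq^d$ balls of radius $r/q$. Let $Z$ be the union of their sets from Lemma 4. Write $k_0=(k_0-k_0^Z)+k_0^Z$. On the $n$ points, the first kernel has rank at most $Cq^d$, and the second has trace at most $Caq^{-2\nu}$, where $a=n\vartheta(r)^2$.

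Take $q\asymp i^{1/d}$ so that this rank is at most $i/2$. By Weyl's inequality, the $i$-th largest eigenvalue of the matrix of $k_0$ is at most $Cai^{-1/\rho}$ for $i\ge C$. The remaining eigenvalues are at most $n/\lambda$. Finally, $\int_0^\infty\log(1+ax^{-1/\rho})\,dx=Ca^\rho$. ∎

## 3. Two deterministic estimates

Fix $z\in\mathbb R^d$ and $0<r\le\sqrt d$, and define
$$[w]=[w]_{z,r}=\frac1{\vartheta(r)}\int_{\mathbb R^d}\frac{|w(z+ry)|}{(1+|y|)^{d+2s}}\,dy.$$
A *cutoff* is a smooth, compactly supported function with values in $[0,1]$. The constants in this section do not depend on the design.

**Lemma 6 (Caccioppoli inequality).** *Let $v,w\in H$.*

*(a) If $v$ is supported in $\mathbb B(z,r)$, and the supports of $v$ and $w$ are at distance at least $\theta r$ with $0<\theta\le1$, then $|\langle v,w\rangle_t|\le C\theta^{-d-2s}[v][w]$.*

*(b) Suppose $\langle w,\chi^2w\rangle_t=0$ for every cutoff $\chi$ supported in $\mathbb B(z,r)$. Then $\|\chi w\|_t\le C[w]$ for some cutoff $\chi$ equal to $1$ on $\mathbb B(z,r/2)$.*

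*(c) Suppose $\langle w,(1-\chi)^2w\rangle_t=0$ for every cutoff $\chi$ equal to $1$ on $\mathbb B(z,r/8)$. Then $\|(1-\chi)w\|_t\le C[w]$ for some cutoff $\chi$ supported in $\mathbb B(z,r/4)$.*

*Proof.* Replace each function $w$ by $w(z+r\,\cdot)/\vartheta(r)$. Then the ball is the unit ball, $[w]=\int|w(y)|(1+|y|)^{-d-2s}dy$, and
$$\langle v,w\rangle_t=(v,w)+\int vw\,d\pi,\qquad(v,w)=c\int p\,\hat v\,\overline{\hat w},\qquad p(\xi)=(\kappa^2r^2+|\xi|^2)^s,$$
where $\pi$ is a finite positive measure.

*Part (a).* Away from the origin, the inverse Fourier transform of the symbol $(1+|\xi|^2)^s$ is a function bounded by $C|x|^{-d-2s}$ [25, Ch. VI, §4]. By scaling, the same bound holds for $p$, uniformly in $r$. The $\pi$-term vanishes, so
$$|\langle v,w\rangle_t|\le C\iint|v(x)||w(y)|\,|x-y|^{-d-2s}\,dx\,dy.$$
On the supports, $|x|\le1$ and $1+|y|\le3|x-y|/\theta$. This proves (a).

*A commutator bound.* Put $Q_\chi(w)=(\chi w,\chi w)-(w,\chi^2w)$. Expanding shows that $Q_{1-\chi}=Q_\chi$. If $\zeta=1$ on the support of $\chi$, then
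$$Q_\chi(w)=Q_\chi(\zeta w)-\big((1-\zeta)w,\chi^2w\big).\tag{8}$$
Fix an integer $m>3s+d$. Let $\chi$ be a cutoff supported in $\mathbb B(0,1)$, with $\|\chi\|_{C^m}\le A$ and $A\ge1$. We claim that for all $R\ge1$,
$$|Q_\chi(w)|\le CA^2\big(R^{-1}(w,w)+R^{2s+d+1}[w]^2\big).\tag{9}$$

Fix a cutoff $\zeta$ equal to $1$ on $\mathbb B(0,2)$, and put $v=\zeta w$. By (8) and (a), it suffices to bound $Q_\chi(v)$. In Fourier variables,
$$Q_\chi(v)=c\iint\overline{\widehat{\chi v}(\xi)}\,\big(p(\xi)-p(\xi')\big)\,\hat\chi(\xi-\xi')\,\hat v(\xi')\,d\xi\,d\xi'.$$
Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Since $s>1/2$, we have $|\nabla p|\le C\langle\xi\rangle^{2s-1}$. Using $\langle\xi+\xi'\rangle\le2\langle\xi\rangle\langle\xi'\rangle$, we get
$$|p(\xi)-p(\xi')|\le C\langle\xi-\xi'\rangle^{3s}\langle\xi\rangle^s\langle\xi'\rangle^{s-1}.$$
Also $\int\langle\xi\rangle^{3s}|\hat\chi|\le CA$. Young's inequality therefore gives
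$$|Q_\chi(v)|\le CA\|\chi v\|_{H^s}\|v\|_{H^{s-1}}\le CA^2\|v\|_{H^s}\|v\|_{H^{s-1}}.$$
Splitting at frequency $R$ gives $\|v\|_{H^{s-1}}\le R^{-1}\|v\|_{H^s}+CR^{s+d/2}\|v\|_{L^1}$, and $\|v\|_{L^1}\le C[w]$. So (9) follows once we show
$$\|v\|_{H^s}\le C\big((w,w)^{1/2}+[w]\big).$$
Take a Schwartz function $\phi$ with $\hat\phi=1$ near $0$. Then $\|w-\phi*w\|_{H^s}^2\le C(w,w)$. On the support of $\zeta$, the derivatives of $\phi*w$ up to order $m$ are bounded by $C[w]$. This proves (9).

*Parts (b) and (c).* Choose smooth functions $\chi_n:\mathbb R^d\to[0,1]$, $n\ge0$, such that $\|\chi_n\|_{C^m}\le C2^{mn}$ and $\chi_{n+1}=1$ within distance $c2^{-n}$ of the support of $\chi_n$.

- For (b), take them supported in $\mathbb B(0,1)$ and equal to $1$ on $\mathbb B(0,1/2)$.
- For (c), take them vanishing on $\mathbb B(0,1/8)$ and equal to $1$ outside $\mathbb B(0,1/4)$.

In both cases $\langle w,\chi_n^2w\rangle_t=0$. Subtract this from $e_n:=\|\chi_nw\|_t^2$. The $\pi$-terms cancel exactly, so by (8),
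$$e_n=Q_{\chi_n}(w)=Q_{\chi_n}(\chi_{n+1}w)-\big((1-\chi_{n+1})w,\chi_n^2w\big).$$
Apply (a) to the last term. Apply (9) to the first term with $R=C4^{mn}/\epsilon$, using $Q_{\chi_n}=Q_{1-\chi_n}$ in case (c). For each $\epsilon\in(0,1)$ we obtain
$$e_n\le\epsilon\,e_{n+1}+C_\epsilon2^{m'n}[w]^2,$$
where $m'\ge2m$ does not depend on $\epsilon$. Take $\epsilon=2^{-m'-1}$ and iterate. Since $e_n=O(4^{mn})$ for fixed $w$, we have $\epsilon^ne_n\to0$. Hence $e_0\le C[w]^2$. ∎

**Lemma 7 (far-field potential lemma).** *Let $x_1,x_2,\dots$ be any sequence, and put $g_t=k_{t-1}(x_t,\cdot)$. There are numbers $\tau_t\ge0$ with*
$$\sum_{t\le T}\tau_t^2\le C\log(1+T)\quad\text{for all }T\ge1,$$
*such that the following hold whenever $x_t\in\mathbb B(z,r/8)$.*

*(a) Some $g_t'\in H$ supported in $\mathbb B(z,r/4)$ satisfies $\|g_t-g'_t\|_{t-1}+[g_t']\le C\tau_t$.*

*(b) If $w$ is $\langle\cdot,\cdot\rangle_{t-1}$-orthogonal to all functions supported in $\mathbb B(z,r)$, then $|w(x_t)|\le C\tau_t[w]$.*

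*Proof.* Take $Z$ from Lemma 4. Put $g_t^Z=k_{t-1}^Z(x_t,\cdot)$ and
$$\tau_t=\|g_t-g_t^Z\|_{t-1}+[g_t^Z].$$

By Pythagoras and (2),
$$\|g_t-g_t^Z\|_{t-1}^2=g_t(x_t)-g_t^Z(x_t)\le2\log\frac{1+g_t(x_t)}{1+g_t^Z(x_t)}.$$
By (4), the sum of these logarithms is a difference of two log-determinants. The two kernel matrices differ by a positive semidefinite matrix of rank at most $|Z|$ and norm at most $T$. Hence $\sum_{t\le T}\|g_t-g_t^Z\|_{t-1}^2\le2|Z|\log(1+T)$.

Telescoping (3) on the diagonal gives $\sum_tg_t^Z(x)^2\le2k_0^Z(x,x)$ for every $x$. By Minkowski's inequality and Lemma 4,
$$\Big(\sum_t[g_t^Z]^2\Big)^{1/2}\le C\int(1+|y|)^{N-d-2s}\,dy\le C.$$
This proves the bound on $\sum\tau_t^2$.

(a) Let $\chi$ be a cutoff equal to $1$ on $\mathbb B(z,r/8)$. The function $(1-\chi)^2g_t^Z$ vanishes on $Z$ and at $x_t$. By the reproducing property it is orthogonal to $g_t^Z$. So Lemma 6(c) applies to $g_t^Z$. With the cutoff it provides, take $g_t'=\chi g_t^Z$.

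(b) Take $\chi$ from Lemma 6(b). Since $\langle w,g_t'\rangle_{t-1}=0$,
$$w(x_t)=\langle\chi w,g_t\rangle_{t-1}=\langle\chi w,g_t-g_t'\rangle_{t-1}-\langle(1-\chi)w,g_t'\rangle_{t-1}.$$
Bound the first term by Cauchy–Schwarz and the second by Lemma 6(a). ∎

## 4. Proof of Theorem 2

**(a)** Partition $[0,1]^d$ into $2^{jd}$ dyadic cubes of diameter $h_j$. Apply (7) to the closed $h_j$-neighbourhood $Q^+$ of each cube $Q$, with $\delta'=\delta2^{-j(d+1)-1}$. Over all cubes and all $j\ge0$, the failure probabilities sum to $\delta$.

Fix $t$ and $x$. For $j\le J_t$, let $E_j$ be the space of functions that vanish at every $x_i$ with $i\le t$ and $|x_i-x|>h_j$. These spaces decrease, and $E_0=H$. Put $g^j=k_t^{E_j}(x,\cdot)$ and $g^{J_t+1}=0$. Then
$$u_t(x)=\sum_{j=0}^{J_t}S_t(g^j-g^{j+1}),\qquad\|g^j-g^{j+1}\|_t^2=\sigma_{t,j}(x)^2-\sigma_{t,j+1}(x)^2.$$

Let $Q$ be the level-$j$ cube containing $x$, so that $\mathbb B(x,h_j)\subset Q^+\subset\mathbb B(x,2h_j)$. The function $g^j-g^{j+1}\in E_j$ vanishes at all design points outside $Q^+$. Since (7) holds for all $g$ simultaneously, it bounds the $j$-th summand by the $j$-th term of $W_t(x)$. Now apply (6).

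**(b)** Let $\Delta_{t,j}=\sigma_{t-1,j}(x_t)^2-\sigma_{t-1,j+1}(x_t)^2$, and let $n_{t,j}$ count the indices $i<t$ with $|x_i-x_t|\le2h_j$. We have $J_T\le CL_T$. By Cauchy–Schwarz and Lemma 5, for $t\le T$,
$$W_{t-1}(x_t)^2\le CL_T^2\,\sigma_{t-1}(x_t)^2+CL_T\sum_{j<J_{t-1}}\Delta_{t,j}\big(n_{t,j}\vartheta(h_j)^2\big)^\rho.$$
The level $j=J_{t-1}$ is absorbed into the first term, because there $n_{t,j}\vartheta(h_j)^2\le1$. By (5) and Lemma 5, the first term sums to at most $CL_T^2(T/\lambda)^\rho$.

Fix $j$ and a dyadic cube $Q$ of level $j+2$, with centre $z$. Apply Lemma 7 with $r=h_j$. If $x_t\in Q$, then $|x_t-z|\le h_j/8$, so $g_t'$ is supported in $\mathbb B(x_t,h_{j+1})$. For $j<J_{t-1}$ it follows that
$$\Delta_{t,j}\le\sigma_{t-1}(x_t)^2-\sigma_{t-1,j+1}(x_t)^2\le\|g_t-g_t'\|_{t-1}^2\le C\tau_t^2.$$
So these $\Delta_{t,j}$ sum to at most $CL_T$ over the rounds with $x_t\in Q$.

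Let $n_Q$ count the indices $i\le T$ with $x_i$ within distance $2h_j$ of $Q$. There are at most $Ch_j^{-d}$ cubes, and $\sum_Qn_Q\le CT$. Hölder's inequality and the identity $d(1-\rho)=2\nu\rho$ give
$$\sum_Q\big(n_Q\vartheta(h_j)^2\big)^\rho\le Ch_j^{-d(1-\rho)}\big(Th_j^{2\nu}/\lambda\big)^\rho=C(T/\lambda)^\rho.$$
Summing over the at most $CL_T$ levels proves (b).

**(c)** By (a), the regret in round $t$ is at most $2B\sigma_{t-1}(x_t)+2W_{t-1}(x_t)+1/t$. Sum over $t$, using Cauchy–Schwarz, (5), Lemma 5 and (b). ∎

## 5. Proof of Theorem 1

Let $r_j=2^{-j}r_0$ and $\vartheta_j=\vartheta(r_j)$, and write $[\cdot]_j=[\cdot]_{x^*,r_j}$. Put $U_0=\mathbb R^d$ and $U_j=\mathbb B(x^*,r_j)$ for $j\ge1$. For a small constant $\eta\in(0,1)$, to be fixed in Lemma 8, define the *level*
$$\ell(t)=\min\Big\{j\ge1:\ \max_{U_j}\sigma_t>\eta\vartheta_j\Big\}.$$
It is nondecreasing in $t$. By (2), $\ell(t)\le C\log(2+t)$.

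Let $n_j(t)=\#\{i\le t:x_i\in U_j\}$, and define
$$G_j(t)^2=L_t+\big(n_j(t)\vartheta_j^2\big)^\rho,\qquad\bar G_j(t)=\max_{0\le i\le j}2^{-(j-i)d/2}G_i(t).$$
Both are nondecreasing in $t$. Lemma 5 gives $\Gamma_t(U_j)\le CG_j(t)^2$. For $j=0$ this uses that the design lies in the unit cube.

Let $H_j\subset H$ be the subspace of functions vanishing outside $U_j$. Write
$$u_t=v_{t,j}+w_{t,j},$$
where $v_{t,j}$ is the $\langle\cdot,\cdot\rangle_t$-orthogonal projection of $u_t$ onto $H_j$. Note that $w_{t,0}=0$.

### 5.1 The good event

With probability at least $1-\delta$, for all $t$ and all $0\le j\le\ell(t)$,
$$\|v_{t,j}\|_t\le CG_j(t),\tag{10}$$
$$\sum_{i\le t}v_{i-1,j}(x_i)^2\le CL_t\big(1+\Gamma_t(U_j)\big).\tag{11}$$

To prove this, let $\delta_j=2^{-j-3}\delta$. Then $\log(1/\delta_j)\le CL_t$ for $j\le\ell(t)$. The function $v_{t,j}$ represents $S_t$ on $H_j$. So (7), with $A=U_j$ and $\delta'=\delta_j$, gives (10).

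For (11) we use the recursion of Lai and Wei [26]. Put $p_i=v_{i-1,j}(x_i)$ and $\omega_i=k_{i-1}^{H_j}(x_i,x_i)$, so that $\omega_i\le1_{U_j}(x_i)\sigma_{i-1}(x_i)^2\le1$. The Sherman–Morrison formula gives
$$\|v_{i,j}\|_i^2-\|v_{i-1,j}\|_{i-1}^2=\frac{\omega_i\varepsilon_i^2+2\varepsilon_ip_i-p_i^2}{1+\omega_i}.$$
The sequence $q_i=p_i/(1+\omega_i)$ is predictable. By Ville's inequality, with probability at least $1-\delta_j$, for all $t$,
$$2\sum_{i\le t}\varepsilon_iq_i\le\frac12\sum_{i\le t}q_i^2+4\log\frac1{\delta_j}.$$
With probability at least $1-\delta/2$, we also have $\varepsilon_i^2\le2\log(8i^2/\delta)$ for all $i$. Summing the recursion gives
$$\frac12\sum_{i\le t}\frac{p_i^2}{1+\omega_i}\le CL_t\sum_{i\le t}\omega_i+4\log\frac1{\delta_j}.$$
Now (5) gives (11). The total failure probability is at most $\delta/2+2\sum_j\delta_j=\delta$.

The rest of the proof is deterministic on this event.

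### 5.2 Screening

**Lemma 8.** *If $\eta$ is a sufficiently small constant, then for all $t$ and $0\le j<\ell(t)$,*
$$[w_{t,j}]_j\le C\bar G_j(t),\qquad|u_t|\le C\bar G_j(t)\,\sigma_t\quad\text{on }U_{j+1}.$$

*Proof.* Drop $t$ from the notation and put $a_j=[u]_j$. The constants below do not depend on $\eta$. By (2) and (10), everywhere on $\mathbb R^d$,
$$|u|\le CG_0\sigma\le CG_0\vartheta_0.\tag{12}$$

Let $1\le j<\ell(t)$. Then $\sigma\le\eta\vartheta_j$ on $U_j$, and $v_j$ vanishes outside $U_j$. So (10) gives $|v_j|\le CG_j\vartheta_j$ everywhere, and
$$[w_j]_j\le a_j+CG_j.\tag{13}$$
Since $w_j\perp H_j$, Lemma 6(b) applies. On $U_{j+1}$ it gives $|w_j|=|\chi w_j|\le C[w_j]_j\,\sigma$. Therefore
$$|u|\le C(G_j+a_j)\,\sigma\quad\text{on }U_{j+1}.\tag{14}$$
By (12), this holds for $j=0$ too. In particular,
$$\sup_{U_i}|u|\le C\eta\vartheta_i(G_{i-1}+a_{i-1})\qquad(1\le i<\ell(t)).$$

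Split the integral defining $a_j$ over $U_j$ and the sets $U_i\setminus U_{i+1}$ for $0\le i<j$. The $i$-th piece has weight at most $C2^{-2s(j-i)}$, and $\vartheta_i/\vartheta_j=2^{\nu(j-i)}$. Since $2s-\nu=\nu+d$,
$$a_j\le C2^{-(\nu+d)j}G_0+C\eta\sum_{i=1}^j2^{-(\nu+d)(j-i)}(G_{i-1}+a_{i-1}).$$
For $i\le j$ we have $G_i\le\bar G_i\le2^{(j-i)d/2}\bar G_j$. Let $A=\max_{j<\ell(t)}a_j/\bar G_j$. Because $\nu+d>d/2$, summing the geometric series gives $A\le C+C\eta(1+A)$. For small $\eta$, this forces $A\le C$. Now use (13) and (14). ∎

### 5.3 Optimism with a margin

Put $\Delta(x)=f(x^*)-f(x)$. For $|y|\le r\le r_0$, the point $x^*-y$ lies in $D$. Hence, by Fourier inversion and Cauchy–Schwarz,
$$\Delta(x^*+y)\le2f(x^*)-f(x^*+y)-f(x^*-y)\le CB\Big(\int\frac{\min(1,r|\xi|)^4}{(\kappa^2+|\xi|^2)^s}\,d\xi\Big)^{1/2}.$$
The right side is at most $CBr^\nu$ if $\nu<2$, and at most $CBr^2\sqrt{\log(e/r)}$ if $\nu=2$. Thus
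$$\Delta\le C\sqrt\lambda B_t\,\vartheta_{\ell(t-1)}\quad\text{on }U_{\ell(t-1)}.\tag{15}$$
This is the only place where $\nu\le2$ is used.

We will prove by induction, for a constant $C_1$ determined in Section 5.4, that
$$|u_t|\le C_1\sqrt{L_t}\,\sigma_t\quad\text{on }U_{\ell(t)}.\tag{$P_t$}$$
Given $C_1$, choose $C_0$ so large that $\beta_t^2\ge L_t$, that $b+C_1\sqrt{L_t}\le\beta_t/2$, and that the right side of (15) is at most $\frac14\eta\beta_t\vartheta_{\ell(t-1)}$.

Suppose $(P_{t-1})$ holds, and write $\ell=\ell(t-1)$. Some $x\in U_\ell\subset D$ has $\sigma_{t-1}(x)>\eta\vartheta_\ell$. By (6) and (15),
$$\mu_{t-1}(x)+\beta_t\sigma_{t-1}(x)\ge f(x)+\tfrac12\beta_t\sigma_{t-1}(x)\ge f(x^*)+\tfrac14\eta\beta_t\vartheta_\ell.$$
The index of $x_t$ is at least as large. Applying (6) at $x_t$ gives
$$\Delta(x_t)+\tfrac14\eta\beta_t\vartheta_{\ell(t-1)}\le|u_{t-1}(x_t)|+2\beta_t\sigma_{t-1}(x_t).\tag{16}$$

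### 5.4 The margin prevents oversampling

Statement $(P_0)$ holds because $u_0=0$. Assume $(P_0),\dots,(P_{t-1})$, and put $\ell=\ell(t)$ and $Y=\bar G_\ell(t)^2$. We show that $Y\le CL_t$.

We use the induction hypothesis only through (16) and the bound $|u_{i-1}|\le\beta_i\sigma_{i-1}$ on $U_{\ell(i-1)}$. So the constants below do not depend on $C_0$ or $C_1$.

Fix $0\le j\le\ell$. For each $i\le t$ we have $\vartheta_\ell\le\vartheta_{\ell(i-1)}$. In (16) for round $i$, drop $\Delta(x_i)\ge0$, divide by $\beta_i$ and square. Summing over the rounds in $U_j$ and using (5),
$$n_j(t)\,\vartheta_\ell^2\le CG_j(t)^2+C\sum_{i\le t:\ x_i\in U_j}\frac{u_{i-1}(x_i)^2}{\beta_i^2}.\tag{17}$$
Call a round $i$ in this sum *early* if $\ell(i-1)\le j$, and *late* otherwise.

In an early round, $x_i\in U_{\ell(i-1)}$, so the summand is at most $\sigma_{i-1}(x_i)^2$. By (5), the early rounds contribute at most $CG_j(t)^2$.

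For the late rounds, let $j'=\max(j-3,0)$ and write $u_{i-1}=v_{i-1,j'}+w_{i-1,j'}$. If $j'=0$, the second term vanishes. Otherwise $x_i\in\mathbb B(x^*,r_{j'}/8)$, and Lemma 7(b) for the ball $U_{j'}$, together with Lemma 8, gives
$$|w_{i-1,j'}(x_i)|\le C\tau_i\,\bar G_{j'}(t).$$
Combining this with (11), for every late round $t'\le t$,
$$\sum_{i\le t',\ i\text{ late}}u_{i-1}(x_i)^2\le CL_{t'}\,\bar G_{j'}(t)^2.$$
Group the late rounds by the dyadic interval containing $L_i$. There are at most $C\log(2L_t)$ groups. Since $\beta_i^2\ge L_i$, each group contributes at most $C\bar G_{j'}(t)^2$ to (17).

Both $G_j(t)^2$ and $\bar G_{j'}(t)^2$ are at most $C2^{(\ell-j)d}Y$. Multiplying (17) by $\vartheta_j^2/\vartheta_\ell^2=2^{2\nu(\ell-j)}$, we obtain
$$n_j(t)\,\vartheta_j^2\le C\,2^{(\ell-j)(2\nu+d)}\,Y\log(2L_t).$$
Since $(2\nu+d)\rho=d$, it follows that
$$2^{-(\ell-j)d}G_j(t)^2\le L_t+C\big(Y\log(2L_t)\big)^\rho.$$
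The maximum of the left side over $j\le\ell$ is $Y$. Because $\rho<1$,
$$Y\le2L_t+C\big(\log(2L_t)\big)^{\rho/(1-\rho)}\le CL_t.$$
Lemma 8 with $j=\ell-1$ now gives $|u_t|\le C\sqrt{L_t}\,\sigma_t$ on $U_\ell$. Take $C_1$ to be this constant. This proves $(P_t)$.

Thus (16) holds in every round. Sum it, using Cauchy–Schwarz, (5), and (11) with $j=0$:
$$R_T\le C\sqrt{TL_T(1+\Gamma_T)}+2\Big(\max_{t\le T}\beta_t\Big)\sqrt{2T\Gamma_T}.$$
We have $\beta_T^2\ge L_T$, and $1+\Gamma_T\le C(T/\lambda)^\rho$ for $T\ge\lambda$. Enlarging $C_0$ if necessary proves Theorem 1. ∎

### 5.5 Sharpness

We recall the argument of [9], to confirm that interior maximizers do not make the problem easier. Let $D=[0,1]^d$, let the noise be standard Gaussian, and assume $\delta\le1/10$ and $B^2T\ge\log(1/\delta)$.

Place smooth nonnegative bumps $\phi_0,\dots,\phi_m$, of height $1$ and radius $cm^{-1/d}$, with disjoint supports in $[1/4,3/4]^d$. With $a=cBm^{-\nu/d}$, the functions $f_0=a\phi_0$ and $f_i=a\phi_0+2a\phi_i$ have norm at most $B$.

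For any algorithm, there is an $i\ge1$ such that the support of $\phi_i$ receives at most $T/m$ queries in expectation under $f_0$. The Kullback–Leibler divergence between the laws under $f_0$ and $f_i$ is then at most $2a^2T/m$. This is at most $\log(1/(5\delta))$ for a suitable $m\asymp(B^2T/\log(1/\delta))^\rho$.

Apply the Bretagnolle–Huber inequality to the event that more than half the queries fall in the support of $\phi_0$. Under $f_0$ or under $f_i$, we get $R_T\ge aT/2$ with probability greater than $\delta$. For $\delta\le1/T$, this is the order of (1).

## 6. Proof of Theorem 3

We first construct a fixed design in which many locations influence $\mu(x_\circ)$ equally. We then resample the locations where the fit is positive.

**The fixed design.** Take $x_\circ$ as the origin and identify $\mathbb C^M$ with a coordinate subspace of $\mathbb R^d$. For a small constant $a>0$ and a large integer $q$, define the layers
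$$Z_l=\Big\{\Big(\frac12-\frac lq\Big)(\omega_1,\dots,\omega_M):\ \omega_1^q=\dots=\omega_M^q=1\Big\},\qquad0\le l\le\Big(\frac12-a\Big)q.$$
Each layer has $n=q^M$ points, and all these points are $c/q$-separated. Sample the layers in order, taking $m=4\lceil q^{2\nu}\rceil$ observations at each point. The group $(\mathbb Z/q\mathbb Z)^M$ acts by isometries that fix $x_\circ$, and it acts transitively on each layer.

Let $N'=\lceil s\rceil$. For large $q$, layers $0,\dots,N'$ avoid $\mathbb B(x_\circ,1/4)$. Testing with a bump function shows that $\sigma(x_\circ)^2\ge c_0$ after these layers, with $c_0$ independent of $a$ and $q$.

After the last layer, any point $z$ in it gives
$$\sigma(x_\circ)\le m^{-1/2}+\|k(x_\circ,\cdot)-k(z,\cdot)\|_k.$$
So $\sigma(x_\circ)^2\le c_0/2$ if $a$ is small and $q$ is large. Hence some layer $Z=Z_l$ with $l>N'$ reduces $\sigma(x_\circ)^2$ by at least $c_0/(2q)$. Stop after that layer. Subscripts $-$ and $+$ refer to the times just before and just after it.

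**The last layer is well predicted.** We claim that
$$m\sum_{z\in Z}g(z)^2\le C\|g\|_-^2\quad\text{for all }g\in H.\tag{18}$$
Let $\partial_zg$ be the $N'$-th finite difference of $g$ along $z$ and its $N'$ radial predecessors in the earlier layers. These points are equally spaced, with step $\sqrt M/q$.

Rescale space by $q$ and split $g$ at frequency $1$. For $c$-separated points, the localized Sobolev embedding reads $\sum_z\sup_{\mathbb B(z,C)}|F|^2\le C\|F\|_{H^s}^2$. Apply it to the high-frequency part and to the $N'$-th derivatives of the low-frequency part. Since $N'\ge s$, their $H^s$ norms are bounded by the homogeneous $\dot H^s$ norm of the rescaled function. Undoing the scaling gives
$$\sum_{z\in Z}|\partial_zg|^2\le Cq^{-2\nu}\|g\|_k^2.$$
Now $g(z)$ is a fixed linear combination of $\partial_zg$ and the values at the predecessors, each of which has been sampled $m$ times. This proves (18).

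By symmetry, $k_\pm(x_\circ,z)=c_\pm$ is constant on $Z$, and $mk_-(Z,Z)\mathbf 1=\gamma\mathbf 1$ for some $\gamma\ge0$. By (18), $\gamma\le C$. The Gaussian conditioning formula shows that the variance reduction equals $mnc_-^2/(1+\gamma)$, and that $c_+=c_-/(1+\gamma)$. Therefore
$$mnc_+^2\ge c/q.\tag{19}$$

The variables $\mu_+(z)$, $z\in Z$, are centred Gaussians with a common variance $v^2=\sum_ik_+(z,x_i)^2\ge m\sigma_+(z)^4$. A bump of radius $c/q$ at $z$ shows that $\sigma_+(z)^2\ge c/m$. Hence
$$mv^2\ge c.\tag{20}$$

**The adaptive step.** Take $m/4$ further observations at each point of $Z'=\{z\in Z:\mu_+(z)>0\}$. Put $X=(\mu_+(z))_{z\in Z'}$ and $A=mk_+(Z',Z')$. Then $0\preceq A\preceq I$, because $m\sum_{z\in Z}g(z)^2\le\|g\|_+^2$. The final posterior mean at $x_\circ$ is
$$\mu_+(x_\circ)+\zeta-\frac{mc_+}4\,V,\qquad V=\mathbf 1^\top(I+A/4)^{-1}X,$$
where $\zeta$ is the contribution of the new noise. Both $\mu_+(x_\circ)$ and $\zeta$ have second moment at most $1$, since $\sum_{i\le t}k_t(x_\circ,x_i)^2\le\sigma_t(x_\circ)^2$.

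We have $\|(I+A/4)^{-1}-I\|\le1/5$, $\mathbb E\,\mathbf 1^\top X=nv/\sqrt{2\pi}$ and $\mathbb E|X|^2=nv^2/2$. So
$$\mathbb EV\ge nv\Big(\frac1{\sqrt{2\pi}}-\frac1{5\sqrt2}\Big)\ge\frac{nv}4,\qquad\mathbb EV^2\le\frac{n^2v^2}2.$$
By Cauchy–Schwarz, $\mathbb P(V>nv/8)\ge1/32$. On this event, (19) and (20) give
$$|mc_+V|\ge\tfrac18\sqrt{mnc_+^2}\,\sqrt n\,\sqrt{mv^2}\ge c\,q^{(M-1)/2}.$$
Since $M\ge2$, this tends to infinity. By Chebyshev's inequality, the other two terms are negligible with probability tending to $1$.

The design uses at most $Cq^{2\nu+M+1}$ observations. Taking the largest $q$ for which this is at most $T$ completes the proof. ∎
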